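\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Rough multilinear singular integrals]
{Multilinear singular integrals with rough kernels on noncommutative $L^p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $m$-linear homogeneous singular integrals with mean zero kernels of class $L\log L$ are bounded on functions with values in noncommutative $L^p$ spaces, throughout the open Banach range. We also find, up to the endpoint, the Sobolev smoothness needed in the multilinear H\"ormander multiplier theorem on these spaces.
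\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge1$, $m\ge2$, and $d=mn$. Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$, and write $L^p(L^q)=L^p(\R^n;L^q(\M))$. For $\M=B(\ell^2)$, the space $L^q(\M)$ is the Schatten class. A kernel $K\in L^1(\R^d)$ defines the operator
\[
T_K(f_1,\dots,f_m)(x)=\int_{\R^d}K(y)\,f_1(x-y_1)\cdots f_m(x-y_m)\,dy,
\]
where $y=(y_1,\dots,y_m)$ and the product is taken in $\M$. For $\Omega\in L^1(S^{d-1})$ and $0<a<b<\infty$, we denote by $T_\Omega^{a,b}$ the operator with the kernel
\[
K_\Omega^{a,b}(y)=\Omega(y/|y|)\,|y|^{-d}\,\mathbf 1_{\{a<|y|\le b\}}.
\]
A symbol $\sigma\in L^\infty(\R^d)$ defines the multiplier operator
\[
T_\sigma(f_1,\dots,f_m)(x)=\frac1{(2\pi)^d}\int_{\R^d}e^{ix\cdot(\xi_1+\dots+\xi_m)}\sigma(\xi)\,\widehat f_1(\xi_1)\cdots\widehat f_m(\xi_m)\,d\xi .
\]
We call $\bp=(p_0,\dots,p_m)$ a \emph{H\"older tuple} if $1<p_j<\infty$ for all $j$ and $\sum_{j=0}^m1/p_j=1$. For two such tuples, $\|T\|_{\bp,\bq}$ stands for the norm of
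\[
T:L^{p_1}(L^{q_1})\times\dots\times L^{p_m}(L^{q_m})\to L^{p_0'}(L^{q_0'}),
\]
and $\|T\|_{\bp}=\|T\|_{\bp,\bp}$.

Let us first recall the scalar case $\M=\C$. Calder\'on--Zygmund \cite{CZ} proved that linear homogeneous singular integrals are bounded on $L^p$ if $\Omega\in L\log L$ has mean zero. The bilinear problem goes back to Coifman--Meyer \cite{CM}. It was solved for bounded $\Omega$ by Grafakos--He--Honz\'ik \cite{GHH}. For $\Omega\in L^u$, $u>1$, and general $m$, see Grafakos--He--Honz\'ik--Park \cite{GHHP1,GHHP2} and Dosidis--Slav\'ikov\'a \cite{DS}. Logarithmic classes were studied in \cite{DPS,BS,Cen}. The class $L\log L$ was reached for $m=2$ by Dan--Xue \cite{DX} when $n=1$, and in \cite{Var} for all $n$. As for multipliers, Tomita \cite{To} showed that more than $d/2$ derivatives in $L^2$ suffice. Sharp conditions in $L^r$, $r>2$, were given for $m=2$ in \cite{GHH2,GN}.

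We turn to general $\M$. For linear operators with rough kernels, even the weak type $(1,1)$ estimate is now known; see Lai \cite{Lai}, Cao--Li--Wu \cite{CLW}, and Hong--Wang--Wang--Xu \cite{HWWX}. In the multilinear case, Di Plinio--Li--Martikainen--Vuorinen \cite{DLMV} proved that
\begin{equation}\label{dlmv}
\|T\|_{\bp,\bq}<\infty\quad\text{for all H\"older tuples }\bp,\bq
\end{equation}
if $T$ is a Calder\'on--Zygmund operator with a standard kernel. This applies to H\"older continuous $\Omega$, and to symbols satisfying Mikhlin's condition up to order $d+1$. Scalar estimates do not carry over automatically: Caspers--Krishnaswamy-Usha--Vos \cite{CKV} showed that \eqref{dlmv} can fail for the target $L^1(L^1)$, even for Calder\'on--Zygmund operators. We have found no result in the literature which gives \eqref{dlmv} for kernels without smoothness, even for $m=2$, $n=1$, and bounded $\Omega$.

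Our aim is to remove the smoothness of the kernel from \eqref{dlmv}, and to reduce the smoothness of the symbol to the optimal order. The main result is the following.

\begin{theorem}\label{main-rough}
Let $\bp$ and $\bq$ be H\"older tuples. If $\Omega\in L\log L(S^{d-1})$ has mean zero, then
\[
\sup_{0<a<b<\infty}\|T_\Omega^{a,b}\|_{\bp,\bq}\le C\|\Omega\|_{L\log L},
\]
where $C$ depends only on $m,n,\bp,\bq$. Moreover, for all $f_j\in L^{p_j}(L^{q_j})$, the functions $T^{a,b}_\Omega(f_1,\dots,f_m)$ converge in $L^{p_0'}(L^{q_0'})$ as $a\to0$ and $b\to\infty$.
\end{theorem}

To state the multiplier theorem, fix $\Phi\in\calS(\R^d)$ with $\widehat\Phi=1$ on $\{|\xi|\le1\}$ and $\widehat\Phi=0$ on $\{|\xi|\ge2\}$. Put $\Phi_i=2^{id}\Phi(2^i\cdot)$, $\Psi_i=\Phi_i-\Phi_{i-1}$, and
\[
\|\sigma\|_{r,s}=\sup_{k\in\Z}\big\|\sigma(2^k\cdot)\widehat{\Psi_0}\big\|_{L^r_s(\R^d)},
\qquad
\kappa(\bp)=\sum_{j=0}^m\Big(\frac12-\frac1{p_j}\Big)_+ ,
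\]
where $L^r_s$ is the Sobolev space.

\begin{theorem}\label{main-mult}
Let $\bp$ and $\bq$ be H\"older tuples. The following hold with constants independent of $\M$.
\begin{enumerate}
\item If $s>d/2$, then $\|T_\sigma\|_{\bp,\bq}\le C\|\sigma\|_{2,s}$.
\item If $2\le r<\infty$ and $s>\max\{d/r,\,n\kappa(\bp)\}$, then $\|T_\sigma\|_{\bp}\le C\|\sigma\|_{r,s}$.
\end{enumerate}
\end{theorem}

Neither the power of the logarithm in Theorem \ref{main-rough} nor the threshold in Theorem \ref{main-mult} (2) can be lowered. What is new in these theorems is the noncommutative case; we claim no novelty for $\M=\C$.

Transference yields an estimate for group actions. It covers quantum tori, quantum Euclidean spaces, and the actions $\alpha_y(w)=e^{iy\cdot A}we^{-iy\cdot A}$ of commuting self-adjoint tuples $A$ on Schatten classes.

\begin{corollary}\label{main-cor}
Let $\alpha$ be a point-weak$^*$ continuous action of $\R^n$ on $\M$ by trace preserving $*$-automorphisms. For $\Omega$ and $\bp$ as in Theorem \ref{main-rough}, we have, uniformly in $a$ and $b$,
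\[
\Big\|\int K^{a,b}_\Omega(y)\,\alpha_{-y_1}(w_1)\cdots\alpha_{-y_m}(w_m)\,dy\Big\|_{L^{p_0'}(\M)}
\le C\|\Omega\|_{L\log L}\prod_{j=1}^m\|w_j\|_{L^{p_j}(\M)}.
\]
\end{corollary}

The scalar proofs reorder the factors and bound some of them pointwise by maximal functions. We avoid both operations. At a single scale, we apply the Cauchy--Schwarz inequality only to splittings of the cyclic product into two arcs, and we show that $m$ nested splittings suffice. To sum over the scales, we merge each factor of low frequency with one of its neighbors. The freedom in the choice of the neighbor allows us to do so without losing the single scale gain.

The paper is arranged as follows. Section \ref{secpre} contains notation and the known results that we use. In Section \ref{secmain}, we state a single scale estimate and a summation theorem, and deduce the results above from them. Lemmas are collected in Section \ref{seclem}. The single scale estimate is proved in Section \ref{secsingle}. After a decomposition in Section \ref{secdec}, the summation theorem is proved in Section \ref{secmulti}. Section \ref{secsharp} is devoted to sharpness.

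\section{Preliminaries}\label{secpre}

\subsection{Basic notations}

We write $A\lesssim B$ if $A\le CB$, where $C$ may depend on $m$, $n$, and fixed exponents, but not on $\M$. The Fourier transform is $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and the \emph{spectrum} of $f$ is $\supp\widehat f$. The ball $\{|\xi|\le R\}$ is denoted by $B_R$. The sphere $S^{d-1}$ and the torus $\T^n=(\R/2\pi\Z)^n$ carry their normalized measures. The norm of $L(\log L)^\gamma$ is the Luxemburg norm associated with $t\log^\gamma(e+t)$. We fix $\phi\in C_c^\infty(\R^n)$ with $\phi=1$ on $B_1$ and $\supp\phi\subset B_2$, and we put
\[
r_m=\frac{2m}{m-1},\qquad\text{so that}\qquad \frac d{r_m}=\frac{(m-1)n}2 .
\]

\subsection{Noncommutative $L^p$ spaces}

We refer to \cite{PX} for the following facts. The spaces $L^q(\M)$, $1\le q\le\infty$, with $L^\infty(\M)=\M$, satisfy H\"older's inequality and form a complex interpolation scale. The trace of a product is invariant under cyclic permutations. For $1<q<\infty$, the space $L^q(\M)$ has the UMD property, with a constant depending only on $q$. For $2\le q<\infty$, it has cotype $q$.

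The spaces $L^p(L^q)$ are Bochner spaces, and we interpolate multilinear estimates on them by the complex method \cite[Chapter 2]{HNVW}. Let $\calS_0$ be the algebraic tensor product of $\calS(\R^n)$ with the elements of $\M$ whose supports have finite trace. This is an algebra, and it is dense in $L^p(L^q)$ for $p,q<\infty$. The operator $T_\sigma$ is initially defined on $\calS_0$.

For $K\in L^1(\R^d)$, we put $y_0=0$ and
\[
\Lambda_K(f_0,\dots,f_m)=\iint K(y)\,\tau\big(f_0(x-y_0)\cdots f_m(x-y_m)\big)\,dx\,dy .
\]
By duality, $\|T_K\|_{\bp,\bq}$ is the norm of $\Lambda_K$ on $\prod_jL^{p_j}(L^{q_j})$. We use the same notation for the norms of other $(m+1)$-linear forms. We denote by $[K]$ the supremum of the norms of $\Lambda_K$ on $\prod_jL^{p_j}(L^{p_j})$ over all exponents such that
\begin{equation}\label{local}
2\le p_j\le\infty,\qquad\sum_{j=0}^m1/p_j=1 .
\end{equation}
The quantities $[K]$ and $\|T_K\|_{\bp,\bq}$ are at most $\|K\|_{L^1}$, and are unchanged when $K$ is replaced by $t^dK(t\cdot)$, $t>0$. The points $(1/p_j)_j$ satisfying \eqref{local} form a polytope $\mathcal P$ with vertices $(e_u+e_v)/2$, $u\ne v$, where $e_0,\dots,e_m$ is the standard basis of $\R^{m+1}$.

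\subsection{Randomized norms}

Let $1<p,q<\infty$, and let $\varepsilon_k$ be independent random signs. For a finite sequence $u=(u_k)$ in $L^p(L^q)$, we put
\[
\|u\|_{\Rad(p,q)}=\Big(\E\Big\|\sum_k\varepsilon_ku_k\Big\|_{L^p(L^q)}^p\Big)^{1/p}.
\]
By the contraction principle, multiplying each $u_k$ by a scalar function bounded by $1$ increases this norm by at most a factor $2$. By cotype,
\begin{equation}\label{cotype}
\Big(\sum_k\|u_k\|_{L^p(L^p)}^p\Big)^{1/p}\lesssim\|u\|_{\Rad(p,p)},\qquad2\le p<\infty.
\end{equation}
We need three consequences of the UMD property.
\begin{itemize}
\item[(U1)] The operator $\mathbf 1_{[0,\infty)^n}(D)$ is bounded on $L^p(L^q)$. The same holds, uniformly, for $b(D)$ if $|\xi|^{|\beta|}|\partial^\beta b(\xi)|\le1$ for $\xi\ne0$ and $|\beta|\le n$. See \cite[Chapter 5]{HNVW}.
\item[(U2)] If $E_k$ are the conditional expectations of a filtration, then $\|(E_ku_k)\|_{\Rad(p,q)}\lesssim\|u\|_{\Rad(p,q)}$. This is Stein's inequality \cite[Theorem 4.2.23]{HNVW}.
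\item[(U3)] Let $(d_k)$ and $(d_k')$ be $L^q(\M)$-valued martingale difference sequences for a filtration $(\mathcal F_k)$. If $d_k$ and $d_k'$ have the same conditional distribution given $\mathcal F_{k-1}$ for every $k$, then $\|\sum d_k'\|_{L^p}\lesssim\|\sum d_k\|_{L^p}$. See McConnell \cite{Mc}.
\end{itemize}

\section{Main theorems}\label{secmain}

\subsection{Key theorems}

Our results rest on the next two theorems. The first concerns a single scale. For $\M=\C$, estimates with the exponent $r_m$ are due to Grafakos--He--Slav\'ikov\'a \cite{GHS} for $m=2$, and to \cite{GHHP1,KMT} in general.

\begin{theorem}\label{single}
For $K\in L^1(\R^d)$ and $R>0$,
\[
[K]\lesssim R^{d/r_m}\|\widehat K\|_{L^{r_m}}+\int_{|y|>R}|K(y)|\,dy.
\]
\end{theorem}

The second sums over all dyadic scales. The linear growth in $N$ is what leads to the class $L\log L$.

\begin{theorem}\label{multi}
Let $N\ge1$ be an integer. Let $H_k\in L^1(\R^d)$, $k\in\Z$, have spectrum in $\{2^{-N}\le|\xi|\le2^N\}$, with only finitely many $H_k$ nonzero. Put
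\[
H=\sum_k2^{kd}H_k(2^k\cdot),\qquad\mu=2^{-N}\sup_k\int|y||H_k(y)|\,dy .
\]
\begin{enumerate}
\item For all H\"older tuples, $\|T_H\|_{\bp,\bq}\lesssim N\big(\sup_k\|H_k\|_{L^1}+\mu\big)$.
\item If $p_j>2$ for all $j$, then $\|T_H\|_{\bp}\lesssim N\big(\sup_k[H_k]+\mu\big)$.
\end{enumerate}
The constants do not depend on $N$ or on the number of nonzero terms.
\end{theorem}

\subsection{Proofs of Theorem \ref{main-rough} and Corollary \ref{main-cor}}

We use the decomposition of Duoandikoetxea--Rubio de Francia \cite{DR}. Assume first that $\Omega$ is bounded and has mean zero. We write $K_\Omega^{a,b}$ as a finite sum $\sum_k2^{kd}K_k(2^k\cdot)$, where $K_k=K_\Omega^{a_k,b_k}$ with $1\le a_k<b_k\le2$. Then
\begin{equation}\label{Kk}
\int K_k=0,\quad\|K_k\|_{L^1}\lesssim\|\Omega\|_{L^1},\quad
\|\widehat{K_k}\|_{L^2}+\sup_\xi|\xi|^{1/2}|\widehat{K_k}(\xi)|\lesssim\|\Omega\|_{L^\infty}.
\end{equation}
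The decay holds because $|\int_{a_k}^{b_k}e^{-it\theta\cdot\xi}\,dt/t|\lesssim|\theta\cdot\xi|^{-1/2}$, which is integrable in $\theta\in S^{d-1}$.

For $\Theta\in\calS(\R^d)$, let $T[\Theta]$ be the operator with the kernel $\sum_k2^{kd}(K_k*\Theta)(2^k\cdot)$. For every integer $M\ge1$,
\[
T_\Omega^{a,b}=\sum_{i\le0}T[\Psi_i]+T[\Phi_M-\Phi_0]+\sum_{i>M}T[\Psi_i].
\]
The corresponding series of kernels converge in $L^1$, since $\int K_k=0$.

For $i\le0$, the cancellation gives
\[
|K_k*\Psi_i(y)|\lesssim\|\Omega\|_{L^1}2^{i(d+1)}(1+2^i|y|)^{-d-2}.
\]
Theorem \ref{multi} (1) with $N=|i|+1$ yields $\|T[\Psi_i]\|_{\bp,\bq}\lesssim(|i|+1)2^i\|\Omega\|_{L^1}$.

For $i\ge0$, we have $\int(1+|y|)|K_k*\Phi_i(y)|\,dy\lesssim\|\Omega\|_{L^1}$. Theorem \ref{multi} (1), with $N=M+1$ and with $N=i+1$, yields
\begin{equation}\label{crude}
\|T[\Phi_M-\Phi_0]\|_{\bp,\bq}\lesssim M\|\Omega\|_{L^1},\qquad
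\|T[\Psi_i]\|_{\bp,\bq}\lesssim i\|\Omega\|_{L^1}\quad(i\ge1).
\end{equation}

Let $i\ge1$. By \eqref{Kk} and the inequality $\|g\|_{L^{r_m}}\le\|g\|_{L^\infty}^{1/m}\|g\|_{L^2}^{1-1/m}$,
\[
\|\widehat{K_k*\Psi_i}\|_{L^{r_m}}+\int_{|y|>4}|K_k*\Psi_i|\,dy\lesssim2^{-i/(2m)}\|\Omega\|_{L^\infty}.
\]
Theorem \ref{single} with $R=4$ and Theorem \ref{multi} (2) with $N=i+1$ therefore give
\[
\|T[\Psi_i]\|_{(m+1,\dots,m+1)}\lesssim i\,2^{-i/(2m)}\|\Omega\|_{L^\infty}.
\]
We interpolate this with \eqref{crude}, which is valid for the open set of all pairs of H\"older tuples. We obtain $\|T[\Psi_i]\|_{\bp,\bq}\lesssim2^{-\delta i}\|\Omega\|_{L^\infty}$ for some $\delta=\delta(\bp,\bq)>0$. Altogether,
\begin{equation}\label{twoterm}
\|T_\Omega^{a,b}\|_{\bp,\bq}\lesssim M\|\Omega\|_{L^1}+2^{-\delta M}\|\Omega\|_{L^\infty},\qquad M\ge1.
\end{equation}

Now let $\Omega$ have mean zero and $\|\Omega\|_{L\log L}=1$. Put $E_0=\{|\Omega|\le1\}$ and $E_l=\{2^{l-1}<|\Omega|\le2^l\}$ for $l\ge1$, and let $\Omega_l=\Omega\mathbf 1_{E_l}-\int_{E_l}\Omega$. Then $\Omega=\sum_l\Omega_l$ in $L^1$. Applying \eqref{twoterm} to $\Omega_l$ with $M=\lceil2(l+1)/\delta\rceil$, we get
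\[
\|T_\Omega^{a,b}\|_{\bp,\bq}\lesssim\sum_{l\ge0}\Big((l+1)\int_{E_l}|\Omega|+2^{-l}\Big)\lesssim1 .
\]

By this uniform bound, it is enough to prove the convergence for $f_j\in\calS_0$, and hence for scalar Schwartz functions. Put $p=p_0'$. The limit as $a\to0$ exists because $\Omega$ has mean zero and $\|\prod_jf_j(\cdot-y_j)-\prod_jf_j\|_{L^p}=O(|y|)$. Each $\theta\in S^{d-1}$ has a component with $|\theta_j|\ge m^{-1/2}$. Young's inequality on the lines parallel to $\theta_j$ gives
\[
\Big\|\int_b^\infty|f_j(\cdot-t\theta_j)|\,\frac{dt}t\Big\|_{L^p}=O(b^{-1/p_0})
\]
uniformly in $\theta$. Bounding the other factors by their suprema and integrating against $|\Omega(\theta)|$, we see that the limit as $b\to\infty$ exists. Theorem \ref{main-rough} is proved.

For Corollary \ref{main-cor}, we use Calder\'on's transference argument. Let $w$ be the integral in the statement and put $f_j(x)=\mathbf 1_{\{|x|\le A+b\}}\alpha_x(w_j)$. Then $T_\Omega^{a,b}(f_1,\dots,f_m)(x)=\alpha_x(w)$ for $|x|\le A$. We apply Theorem \ref{main-rough} with $\bq=\bp$, divide by $A^{n/p_0'}$, and let $A\to\infty$. \qed

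\subsection{Proof of Theorem \ref{main-mult}}

Take $\chi\in C_c^\infty(\R^d)$ supported in $\{1/4\le|\xi|\le4\}$ and equal to $1$ on $\{1/2\le|\xi|\le2\}$. Let $P_l=\widehat\Phi(2^{-l}D)$, acting in the variable $\xi$, for $l\ge0$. For a finite sequence $g=(g_k)$ in $L^t(\R^d)$, $2\le t\le r_m$, define $H_k$ by $\widehat{H_k}=\chi P_{l+1}g_k$. Let $U_l(g)$ be the corresponding operator $T_H$ of Theorem \ref{multi}.

Since $\|\partial^\beta\widehat{H_k}\|_{L^2}\lesssim_\beta2^{l|\beta|}\|g_k\|_{L^t}$, the Cauchy--Schwarz inequality and Plancherel's theorem give
\begin{equation}\label{moments}
\int(1+2^{-l}|y|)^A|H_k(y)|\,dy\lesssim_A2^{ld/2}\|g_k\|_{L^t},\qquad A\ge0.
\end{equation}
We choose $N=(d+2)(l+1)$, so that $\mu\lesssim\sup_k\|g_k\|_{L^t}$. Theorem \ref{multi} (1) gives
\begin{equation}\label{U2}
\|U_l(g)\|_{\bp,\bq}\lesssim(l+1)2^{ld/2}\sup_k\|g_k\|_{L^2}.
\end{equation}
For $\epsilon>0$, we apply Theorem \ref{single} with $R=2^{l(1+\epsilon)}$, and bound the tail by \eqref{moments} with $A=d/\epsilon$. Theorem \ref{multi} (2) then gives
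\begin{equation}\label{Ur}
\|U_l(g)\|_{\bp}\lesssim_\epsilon(l+1)2^{l(1+\epsilon)d/r_m}\sup_k\|g_k\|_{L^{r_m}}\qquad\text{if all }p_j>2 .
\end{equation}

Let $\bp$ be any H\"older tuple and put $\theta_0=(2\max_j1/p_j-1)_+<1$. Then
\[
n\kappa(\bp)=\frac{n(m-1+\theta_0)}2=d\Big(\frac{1-\theta_0}{r_m}+\frac{\theta_0}2\Big).
\]
For $\theta_0<\theta<1$, put $c_j=\min\{1/2,\ 1/((1-\theta)p_j)\}$. We claim that $\sum_jc_j>1$. If no $c_j$ equals $1/2$, the sum is $1/(1-\theta)$. If exactly one does, the claim follows from $\theta>\theta_0$. If at least two do, it follows from $m+1\ge3$.

Hence there are $x_j\in(0,c_j)$ with $\sum_jx_j=1$. We can then write $1/p_j=(1-\theta)x_j+\theta z_j$ with $z_j>0$ and $\sum_jz_j=1$. We interpolate \eqref{Ur} for the tuple $(1/x_j)$ with \eqref{U2} for the tuple $(1/z_j)$, regarding $g$ as an additional linear variable. Together with \eqref{U2}, this shows that
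\begin{equation}\label{Ut}
\|U_l(g)\|_{\bp}\lesssim_\epsilon(l+1)2^{l(1+\epsilon)d/t}\sup_k\|g_k\|_{L^t}
\qquad\text{if }n\kappa(\bp)<d/t\le d/2 .
\end{equation}

To prove (2), choose such a $t$ with $d/r\le d/t<s$. Put $\sigma_k=\sigma(2^k\cdot)\widehat{\Psi_0}$. These functions have a common compact support and $t\le r$, so $\|\sigma\|_{t,s}\lesssim\|\sigma\|_{r,s}$. By dominated convergence, it suffices to treat finite partial sums of $\sigma=\sum_k\sigma_k(2^{-k}\cdot)$.

Let $g_k^0=P_0\sigma_k$ and $g_k^l=(P_l-P_{l-1})\sigma_k$ for $l\ge1$. Then $\|g^l_k\|_{L^t}\lesssim2^{-ls}\|\sigma\|_{t,s}$, and $\sigma_k=\sum_l\chi P_{l+1}g_k^l$ with uniform convergence. Summing \eqref{Ut} over $l$, with $\epsilon$ small, proves (2). The same argument with $t=2$ and \eqref{U2} proves (1). \qed

\section{Lemmas}\label{seclem}

\subsection{A lemma for Theorem \ref{single}}

In the scalar bilinear case, one sorts the frequencies according to $\nu_1$, $\nu_2$, or $\nu_1+\nu_2$, applies the Cauchy--Schwarz inequality, and treats the bounded factor by Parseval's identity. See Kato \cite[Lemmas 4.2 and 4.4]{Ka} and Kato--Miyachi--Tomita \cite{KMT}, which build on Boulkhemair \cite{Bk}. The next lemma carries out this argument without changing the cyclic order of the factors. We put
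\[
\Gamma=\{\nu=(\nu_0,\dots,\nu_m)\in(\Z^n)^{m+1}:\nu_0+\dots+\nu_m=0\}.
\]

\begin{lemma}\label{periodic}
Let $u\ne v$. Let $g_0,\dots,g_m$ be trigonometric polynomials on $\T^n$, with coefficients in $L^2(\M)$ for $j=u,v$ and in $\M$ otherwise. Then, for every $V:\Gamma\to\C$,
\begin{multline*}
\sum_{\nu\in\Gamma}|V(\nu)|\,\big|\tau\big(\widehat g_0(\nu_0)\cdots\widehat g_m(\nu_m)\big)\big|\\
\le m\|V\|_{\ell^{r_m}}\|g_u\|_{L^2(\T^n;L^2(\M))}\|g_v\|_{L^2(\T^n;L^2(\M))}\prod_{j\ne u,v}\|g_j\|_{L^\infty(\T^n;\M)}.
\end{multline*}
\end{lemma}

\begin{proof}
We may assume that all the norms on the right equal $1$. By cyclicity, we may also assume $u=0$. Choose intervals of integers
\[
\{v\}=I_1\subset I_2\subset\dots\subset I_m=\{1,\dots,m\},\qquad|I_i|=i,
\]
and put $t_i(\nu)=\sum_{j\in I_i}\nu_j$. The map $\nu\mapsto(t_1(\nu),\dots,t_m(\nu))$ is a bijection from $\Gamma$ onto $(\Z^n)^m$.

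Let $a_i(t)=\sum_{t_i(\nu)=t}|V(\nu)|^{r_m}$, so that $\sum_ta_i(t)=1$. Divide $\supp V$ into sets $E_1,\dots,E_m$ such that $a_i(t_i(\nu))\le a_l(t_l(\nu))$ for all $l$ whenever $\nu\in E_i$. Fix $i$ and $t$ with $a=a_i(t)>0$. If $\nu\in E_i$ and $t_i(\nu)=t$, then each $t_l(\nu)$ lies in the set $\{a_l\ge a\}$, which has at most $1/a$ elements. Hence there are at most $a^{-(m-1)}$ such $\nu$. H\"older's inequality gives
\begin{equation}\label{fibre}
\sum_{\nu\in E_i,\ t_i(\nu)=t}|V(\nu)|^2\le a^{(m-1)/m}\big(a^{-(m-1)}\big)^{1/m}=1 .
\end{equation}

Write $I_i=\{b,\dots,c\}$ and put
\[
X=\widehat g_b(\nu_b)\cdots\widehat g_c(\nu_c),\qquad
Y=\widehat g_{c+1}(\nu_{c+1})\cdots\widehat g_m(\nu_m)\,\widehat g_0(\nu_0)\cdots\widehat g_{b-1}(\nu_{b-1}).
\]
The trace in the statement equals $\tau(XY)$. Each of $X$ and $Y$ contains exactly one factor from $L^2(\M)$. Parseval's identity for $L^2(\M)$-valued functions gives
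\[
\sum_{\nu_b,\dots,\nu_c}\|X\|_{L^2(\M)}^2=\int\|g_b(x_b)\cdots g_c(x_c)\|_{L^2(\M)}^2\,dx_b\cdots dx_c\le1,
\]
and the same holds for $Y$.

Let $X_t^2$ be the part of this sum in which the frequencies add up to $t$, and define $Y_t^2$ likewise. The set $\{\nu\in\Gamma:t_i(\nu)=t\}$ is the product of the index sets of $X_t^2$ and $Y_{-t}^2$. By \eqref{fibre} and the Cauchy--Schwarz inequality, used twice,
\[
\sum_{\nu\in E_i}|V(\nu)|\,\|X\|_{L^2(\M)}\|Y\|_{L^2(\M)}\le\sum_tX_tY_{-t}\le1 .
\]
It remains to sum over $i$.
\end{proof}

\subsection{Lemmas for Theorem \ref{multi}}

In this subsection, $L$ is an integer with $2^L\ge4m$, and
\[
\lambda_k=2^{kL},\qquad S_k=\phi(D/\lambda_k),\qquad\Delta_k=S_k-S_{k-1}.
\]
The index $k$ runs over a finite subset of $\Z$, and the given functions belong to $\calS_0$. No constant depends on $L$ or on the finite set. In the first two lemmas, $1<p,q<\infty$ and $\Rad=\Rad(p,q)$.

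\begin{lemma}\label{multipliers}
\begin{enumerate}
\item If $b_k\in C_c^\infty(\R^n)$ and $\|\partial_1\cdots\partial_nb_k\|_{L^1}\le1$, then $\|(b_k(D)u_k)\|_{\Rad}\lesssim\|u\|_{\Rad}$.
\item The sequences $\Delta_kf$ and $\phi(D/(32\lambda_k))f-S_{k-1}f$ have $\Rad$ norm $\lesssim\|f\|_{L^p(L^q)}$.
\item If $0<\delta_k\le2$ and $\lambda_{k-1}|z_k|\le\delta_k$, the same bound holds for the sequence $\delta_k^{-1}\big(S_{k-1}f(\cdot-z_k)-S_{k-1}f\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $b_k(\xi)=\int\partial_1\cdots\partial_nb_k(t)\,\mathbf 1_{[0,\infty)^n}(\xi-t)\,dt$. Thus $b_k(D)$ is an average of operators $c\,e^{it\cdot x}\mathbf 1_{[0,\infty)^n}(D)e^{-it\cdot x}$ with $|c|\le1$. Convexity, the contraction principle, and (U1) give (1).

In (2) and (3), every signed sum of the multipliers satisfies Mikhlin's condition uniformly, so (U1) applies. In (2), this holds because the supports have bounded overlap and each cutoff satisfies that condition. In (3), the $k$-th multiplier $b_k$ satisfies $|\xi|^{|\beta|}|\partial^\beta b_k(\xi)|\lesssim(|\xi|/\lambda_{k-1})\mathbf 1_{\{|\xi|\le2\lambda_{k-1}\}}$, and these bounds are summable in $k$.
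\end{proof}

The following is a form of Bourgain's translation lemma \cite{Bo}; see also Figiel \cite{Fi}. We give a proof because we need the bound to be independent of $L$.

\begin{lemma}\label{translation}
Let $h\ge0$ be an integer. If $u_k$ has spectrum in $B_{3\lambda_k}$ and $\lambda_{k-1}|z_k|\le2^h$, then $\|(u_k(\cdot-z_k))\|_{\Rad}\lesssim(1+h)\|u\|_{\Rad}$.
\end{lemma}

\begin{proof}
We divide the indices into residue classes modulo $h+2$. Since $2^L\ge8$, we have $|z_k|\le1/(8\lambda_{k-h-2})$. After relabeling, it suffices to prove $\|(u_k(\cdot-z_k))\|_{\Rad}\lesssim\|u\|_{\Rad}$ in the following situation. The numbers $\ell_0,\ell_1,\dots$ are powers of $2$ with $\ell_k\le\ell_{k-1}/8$, and for $k\ge1$ the spectrum of $u_k$ lies in $B_{3/\ell_k}$ and $|z_k|\le\ell_{k-1}/8$.

Write $z_k=z_k'+z_k''$ with $z_k'\in\ell_k\Z^n$ and $z_k''\in[0,\ell_k)^n$. The coordinates of $z_k'$ are at most $\ell_{k-1}/4$ in absolute value. Let $\omega$ be uniformly distributed in $[0,\ell_0)^n$. Let $\calD_k^\omega$ be the grid of cubes $\omega+\ell_k(\nu+[0,1)^n)$, $\nu\in\Z^n$, and let $E_k^\omega$ be its conditional expectation. Let $W_k^\omega$ be the union of the concentric cubes of half the side length of the cubes in $\calD_{k-1}^\omega$.

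For fixed $x$, the event $x\in W_k^\omega$ has probability $2^{-n}$ and is independent of $\omega$ modulo $\ell_k\Z^n$. Moreover, $\E_\omega E_k^\omega=\rho(\ell_kD)$ with
\[
\rho(\xi)=\prod_{i=1}^n\Big(\frac{\sin(\xi_i/2)}{\xi_i/2}\Big)^2,
\]
which does not vanish on $B_6$. Put $w_k=b_k(D)u_k$, where $b_k(\xi)=\phi(\ell_k\xi/3)e^{-iz_k''\cdot\xi}/\rho(\ell_k\xi)$. Then
\begin{equation}\label{sampling}
u_k(x-z_k)=2^n\,\E_\omega\big[\mathbf 1_{W_k^\omega}(x)\,(E_k^\omega w_k)(x-z_k')\big].
\end{equation}

Fix $\omega$ and put $v_k=E_k^\omega w_k$. Lemma \ref{multipliers} (1) and (U2) give $\|v\|_{\Rad}\lesssim\|u\|_{\Rad}$. Let $\pi_k$ act on each cube of $\calD^\omega_{k-1}$ as the translation by $-z_k'$ modulo $\ell_{k-1}\Z^n$. It permutes the cubes of $\calD_k^\omega$ inside that cube, and $\pi_k(x)=x-z_k'$ on $W_k^\omega$.

On each cube of $\calD_0^\omega$, the sequences $\varepsilon_kv_k$ and $\varepsilon_kv_k\circ\pi_k$ satisfy the hypothesis of (U3) for the filtration generated by $\calD_k^\omega$ and $\varepsilon_1,\dots,\varepsilon_k$. Summing over these cubes, we get $\|(v_k\circ\pi_k)\|_{\Rad}\lesssim\|v\|_{\Rad}$. The conclusion follows from \eqref{sampling} and the contraction principle.
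\end{proof}

The next lemma replaces the maximal function. The idea of absorbing noncancellative factors by Stein's inequality comes from the treatment of dyadic shifts in \cite{DLMV}.

\begin{lemma}\label{products}
Let $1/p=1/p_1+1/p_2$ and $1/q=1/q_1+1/q_2$, with all six exponents in $(1,\infty)$.
\begin{enumerate}
\item $\|(u_kv_k)\|_{\Rad(p,q)}\lesssim\|u\|_{\Rad(p_1,q_1)}\|v\|_{\Rad(p_2,q_2)}$.
\item If $u_k$ has spectrum in $B_{3\lambda_k}$, then
\[
\|(u_k\,S_{k-1}f)\|_{\Rad(p,q)}+\|((S_{k-1}f)\,u_k)\|_{\Rad(p,q)}\lesssim\|u\|_{\Rad(p_1,q_1)}\|f\|_{L^{p_2}(L^{q_2})}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
With an independent copy $\varepsilon'$ of $\varepsilon$, we have
\[
\sum_k\varepsilon_ku_kv_k=\E'\Big(\sum_k\varepsilon_k\varepsilon_k'u_k\Big)\Big(\sum_k\varepsilon_k'v_k\Big).
\]
H\"older's inequality gives (1).

For (2), put $A_k=\phi(D/(8\lambda_k))$ and $\widetilde S_k=\phi(D/(32\lambda_k))$. Comparing spectra, we see that $A_k$ fixes $u_kS_{k-1}f$ and annihilates $u_k(f-\widetilde S_kf)$. Therefore
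\[
u_kS_{k-1}f=A_k(u_kf)-A_k\big(u_k(\widetilde S_kf-S_{k-1}f)\big).
\]
We remove $A_k$ by Lemma \ref{multipliers} (1). For the first term, we apply H\"older's inequality to $(\sum_k\varepsilon_ku_k)f$. For the second, we use (1) and Lemma \ref{multipliers} (2). The other order is treated in the same way.
\end{proof}

\begin{lemma}\label{traces}
Let $\bp,\bq$ be H\"older tuples, and let $J\subset\{0,\dots,m\}$ with $|J|\ge2$. For $j\in J$, let $u_{j,k}$ have spectrum in $B_{2\lambda_k}$. For $j\notin J$, let $u_{j,k}=S_{k-1}f_j$. If $h\ge0$ is an integer and $\lambda_{k-1}|z_{j,k}|\le2^h$ for all $j,k$, then
\begin{multline*}
\sum_k\Big|\int\tau\big(u_{0,k}(x-z_{0,k})\cdots u_{m,k}(x-z_{m,k})\big)\,dx\Big|\\
\lesssim(1+h)^{2m+2}\prod_{j\in J}\|(u_{j,k})_k\|_{\Rad(p_j,q_j)}\prod_{j\notin J}\|f_j\|_{L^{p_j}(L^{q_j})}.
\end{multline*}
\end{lemma}

\begin{proof}
For each $i\in J$, we start from $u_{i,k}(\cdot-z_{i,k})$ and multiply it on the right by the following factors, in cyclic order, stopping before the next element of $J$. Every partial product $w_k$ has spectrum in the ball of radius $2\lambda_k+2m\lambda_{k-1}\le3\lambda_k$. Its exponents lie in $(1,\infty)$, because $|J|\ge2$.

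The initial factor is estimated by Lemma \ref{translation}. Each further step has the form
\[
w_k\cdot(S_{k-1}f)(\cdot-z_k)=\big(w_k(\cdot+z_k)\,S_{k-1}f\big)(\cdot-z_k),
\]
and costs a factor $\lesssim(1+h)^2$ by Lemma \ref{translation} and Lemma \ref{products} (2).

We are left with $|J|$ sequences of controlled $\Rad$ norm. By Lemma \ref{products} (1), we multiply all but one of them together. This leaves two sequences $v$ and $w$ with conjugate exponents. For unimodular scalars $c_k$,
\[
\sum_kc_k\int\tau(v_kw_k)\,dx=\E\int\tau\Big(\Big(\sum_k\varepsilon_kc_kv_k\Big)\Big(\sum_k\varepsilon_kw_k\Big)\Big)dx .
\]
H\"older's inequality and the contraction principle finish the proof.
\end{proof}

\section{Proof of Theorem \ref{single}}\label{secsingle}

We reduce the estimate to the torus. Local Fourier series were used for scalar rough bilinear operators by Bhojak--Shrivastava \cite{BS}.

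By interpolation, it suffices to treat the vertices of $\mathcal P$. Thus $p_u=p_v=2$ for some $u\ne v$, and the other exponents are infinite. By dilation, we may take $R=1$. Now
\[
[K(1-\widehat\Phi)]\lesssim\int_{|y|>1}|K|\,dy,\qquad
\big\|(K\widehat\Phi)^{\wedge}\big\|_{L^{r_m}}\lesssim\|\widehat K\|_{L^{r_m}}.
\]
So we may assume $\supp K\subset\{|y|\le2\}$ and prove $[K]\lesssim\|\widehat K\|_{L^{r_m}}$.

Replacing $K(y)$ by $e^{-i\omega\cdot y}K(y)$ amounts to modulating the functions $f_j$, and does not change the norm of $\Lambda_K$. Since
\[
\int_{[0,1)^d}\sum_{\nu\in\Z^d}|\widehat K(\nu+\omega)|^{r_m}\,d\omega=\|\widehat K\|_{L^{r_m}}^{r_m},
\]
we may also assume $\|\widehat K\|_{\ell^{r_m}(\Z^d)}\le\|\widehat K\|_{L^{r_m}}$.

Put $Q=[-1/2,1/2)^n$ and $Q^*=[-\pi,\pi)^n$. For $z\in\Z^n$, define periodic functions by their values on $Q^*$:
\[
g_0^z=\mathbf 1_Qf_0(\cdot+z),\qquad g_j^z=f_j(\cdot+z)\quad(1\le j\le m).
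\]
If $x\in Q$ and $|y|\le2$, then $x-y_j\in Q^*$. Hence $\Lambda_K(f_0,\dots,f_m)=(2\pi)^n\sum_z\Lambda^z$, where
\[
\Lambda^z=\int_{\T^n}\int K(y)\,\tau\big(g_0^z(x)g_1^z(x-y_1)\cdots g_m^z(x-y_m)\big)\,dy\,dx.
\]
For trigonometric polynomials, this expression equals
\[
\sum_{\nu\in\Gamma}\widehat K(\nu_1,\dots,\nu_m)\,\tau\big(\widehat{g_0^z}(\nu_0)\cdots\widehat{g_m^z}(\nu_m)\big).
\]
We apply Lemma \ref{periodic} to the Fej\'er means of the $g_j^z$ and pass to the limit. This gives
\[
|\Lambda^z|\lesssim\|\widehat K\|_{L^{r_m}}\prod_{j=u,v}\|f_j\|_{L^2(z+Q^*;L^2(\M))}\prod_{j\ne u,v}\|f_j\|_{L^\infty(\R^n;\M)}.
\]
The cubes $z+Q^*$ have bounded overlap, so the Cauchy--Schwarz inequality in $z$ completes the proof. \qed

\section{Decomposition of the forms}\label{secdec}

We now work under the assumptions of Theorem \ref{multi}. Fix an integer $c$, depending only on $m$, with $2^c>4m$. Put $L=2N+2c$, and define $\lambda_k$, $S_k$, $\Delta_k$ as in Section \ref{seclem}.

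We divide the indices in the definition of $H$ into $L$ residue classes. This accounts for the factor $N$ in the theorem, and it remains to bound each class without that factor. After a dilation and a shift of the indices, we may assume that the class consists of the integers $l=kL-N-c$, $k\in\Z$. Put $K_k=2^{ld}H_l(2^l\cdot)$. Then $\|K_k\|_{L^1}=\|H_l\|_{L^1}$, $[K_k]=[H_l]$, and
\begin{equation}\label{lac}
\supp\widehat{K_k}\subset\{2^c\lambda_{k-1}\le|\xi|\le2^{-c}\lambda_k\},\qquad
\lambda_{k-1}\int|y||K_k(y)|\,dy\le\mu .
\end{equation}

Let $f_j\in\calS_0$ and write $\xi_0=-(\xi_1+\dots+\xi_m)$. We have
\[
\Lambda_{K_k}(f_0,\dots,f_m)=\frac1{(2\pi)^d}\int\widehat{K_k}(\xi)\,\tau\big(\widehat f_0(\xi_0)\cdots\widehat f_m(\xi_m)\big)\,d\xi .
\]
On $\supp\widehat{K_k}$, all of $|\xi_0|,\dots,|\xi_m|$ are at most $\lambda_k$. So each $f_j$ may be replaced by $S_kf_j=\Delta_kf_j+S_{k-1}f_j$. If all but one of the $|\xi_j|$ are at most $2\lambda_{k-1}$, then $|\xi|\le4m\lambda_{k-1}$, which is excluded by \eqref{lac}. Thus the terms with fewer than two factors $\Delta_kf_j$ vanish.

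For $J\subset\{0,\dots,m\}$, put $f_{j,k}=\Delta_kf_j$ if $j\in J$ and $f_{j,k}=S_{k-1}f_j$ otherwise. We have shown that
\begin{equation}\label{decomp}
\sum_k\Lambda_{K_k}=\sum_{|J|\ge2}\Lambda^J,\qquad
\Lambda^J(f_0,\dots,f_m)=\sum_k\int K_k(y)I_k(y)\,dy,
\end{equation}
where
\[
I_k(y)=\int\tau\big(f_{0,k}(x-y_0)\cdots f_{m,k}(x-y_m)\big)\,dx .
\]

We regard $\{0,\dots,m\}$ as a cycle. A \emph{$J$-partition} is a partition of this cycle into arcs $G_i$, $i\in J$, such that $G_i\cap J=\{i\}$.

\begin{lemma}\label{separate}
If $|J|\ge2$ and $u\ne v$, some $J$-partition has $u$ and $v$ in different arcs.
\end{lemma}

\begin{proof}
Start with the partition in which each $G_i$ begins at $i$. Suppose that $u$ and $v$ lie in the same arc, say with $u$ before $v$. Then $v\notin J$. We move $v$ and the later elements of that arc to the next arc, which is a different one because $|J|\ge2$.
\end{proof}

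Given a $J$-partition, define $I_k^0(y)$ by replacing $y_j$ with $y_i$ in $I_k(y)$ whenever $j\in G_i$. For $i\in J$, let $F_{i,k}$ be the product of the $f_{j,k}$, $j\in G_i$, in the order of the arc. For $j\notin J$, let $F_{j,k}$ be the constant function equal to the identity of $\M$. By the cyclicity of the trace,
\begin{equation}\label{merged}
\int K_k(y)I_k^0(y)\,dy=\Lambda_{K_k}(F_{0,k},\dots,F_{m,k}).
\end{equation}

\section{Proof of Theorem \ref{multi}}\label{secmulti}

By \eqref{decomp}, it is enough to estimate $\Lambda^J$ for a fixed $J$ with $|J|\ge2$. We normalize $\|f_j\|_{L^{p_j}(L^{q_j})}=1$.

\subsection{Proof of (1)}

In Lemma \ref{traces}, the translations may be chosen independently for each $k$. Combining this with Lemma \ref{multipliers} (2), we obtain, for any $J$-partition,
\begin{equation}\label{supI}
\sum_k\ \sup_{\lambda_{k-1}|y|\le2^h}\big(|I_k(y)|+|I_k^0(y)|\big)\lesssim(1+h)^{2m+2},\qquad h=0,1,\dots.
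\end{equation}
By \eqref{lac}, the integral of $|K_k|$ over $\{2^{h-1}<\lambda_{k-1}|y|\le2^h\}$ is at most $2^{1-h}\mu$. Summing over $h\ge1$, we get
\begin{equation}\label{far}
\sum_k\int_{\lambda_{k-1}|y|>1}|K_k|\big(|I_k|+|I_k^0|\big)\,dy\lesssim\mu .
\end{equation}
By \eqref{supI} with $h=0$, the remaining region contributes $\lesssim\sup_k\|K_k\|_{L^1}$ to $\Lambda^J$. This proves (1).

\subsection{The error of merging}

We claim that, for any $J$-partition,
\begin{equation}\label{error}
\sum_k\int|K_k|\,|I_k-I_k^0|\,dy\lesssim\mu .
\end{equation}
In view of \eqref{far} and \eqref{lac}, it suffices to show that
\begin{equation}\label{near}
\sum_k\ \sup_{0<\lambda_{k-1}|y|\le1}\frac{|I_k(y)-I_k^0(y)|}{\lambda_{k-1}|y|}\lesssim1 .
\end{equation}
We pass from $I_k$ to $I_k^0$ by changing one translation at a time. Each resulting difference has, for one $j\in G_i\setminus\{i\}$, the factor
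\[
\big(S_{k-1}f_j(\cdot-(y_j-y_i))-S_{k-1}f_j\big)(x-y_i).
\]
The other factors are translates of the functions $f_{j',k}$, $j'\ne j$, by vectors of length at most $|y|$.

Choose a point $y$ for each $k$ and put $\delta_k=2\lambda_{k-1}|y|$. By Lemma \ref{multipliers} (3), the differences in parentheses, divided by $\delta_k$, form a sequence of bounded $\Rad(p_j,q_j)$ norm. Lemma \ref{traces}, with $J\cup\{j\}$ and $h=0$, now gives \eqref{near}.

\subsection{Proof of (2)}

Let $\bq=\bp$. We call a H\"older tuple $\bp$ \emph{admissible} if there is a $J$-partition such that
\[
\frac1{s_i}:=\sum_{j\in G_i}\frac1{p_j}\le\frac12\qquad\text{for all }i\in J .
\]
Suppose first that $\bp$ is admissible. The exponents $s_i$, $i\in J$, together with $s_j=\infty$ for $j\notin J$, satisfy \eqref{local}. Lemma \ref{multipliers} (2) and repeated use of Lemma \ref{products} (2) give $\|(F_{i,k})_k\|_{\Rad(s_i,s_i)}\lesssim1$ for $i\in J$. Hence, by the definition of $[K_k]$, H\"older's inequality in $k$, and \eqref{cotype},
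\[
\sum_k|\Lambda_{K_k}(F_{0,k},\dots,F_{m,k})|
\le\sup_k[K_k]\prod_{i\in J}\Big(\sum_k\|F_{i,k}\|_{L^{s_i}(L^{s_i})}^{s_i}\Big)^{1/s_i}
\lesssim\sup_k[K_k].
\]
Together with \eqref{merged} and \eqref{error}, this shows that
\begin{equation}\label{admissible}
\|\Lambda^J\|_{\bp}\lesssim\sup_k[K_k]+\mu .
\end{equation}

The form $\Lambda^J$ does not depend on the partition. By interpolation, \eqref{admissible} therefore holds whenever $(1/p_j)_j$ lies in the convex hull $\mathcal C$ of the reciprocals of the admissible tuples.

Let $u\ne v$. By Lemma \ref{separate}, some $J$-partition has an arc $G$ which contains $u$ but not $v$. Every H\"older tuple with $\sum_{j\in G}1/p_j=1/2$ is admissible, and the reciprocals of these tuples accumulate at $(e_u+e_v)/2$. Thus the closure of $\mathcal C$ contains all vertices of $\mathcal P$, and hence $\mathcal P$ itself.

A convex set has the same interior as its closure. So $\mathcal C$ contains the interior of $\mathcal P$ in the hyperplane $\{\sum_jx_j=1\}$. This interior corresponds exactly to the H\"older tuples with all $p_j>2$, which proves (2). \qed

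\section{Sharpness of Theorems \ref{main-rough} and \ref{main-mult}}\label{secsharp}

In this section $\M=\C$, and the examples are of a standard kind. We fix a nonzero $\varphi\in\calS(\R^n)$ whose Fourier transform is even, nonnegative, and supported in $B_{1/(4m+4)}$. Note that $\int\varphi^{m+1}>0$.

\subsection{Sharpness of the class $L\log L$}

\begin{proposition}
The estimate in Theorem \ref{main-rough} fails if $L\log L$ is replaced by $L(\log L)^\gamma$ with $0\le\gamma<1$.
\end{proposition}

\begin{proof}
Testing $\Lambda_K$ on $f_j(x)=e^{i\xi_j\cdot x}\varphi(x/R)$ with $\xi_0+\dots+\xi_m=0$, and letting $R\to\infty$, we get $\|\widehat K\|_{L^\infty}\lesssim\|T_K\|_{\bp}$.

Fix a unit vector $e\in\R^d$. Let $E=\{\theta\in S^{d-1}:|\theta\cdot e|\le\epsilon\}$ and $\Omega=|E|^{-1}\mathbf 1_E-1$. This function is even and has mean zero. By the classical formula for the symbol \cite{CZ},
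\[
\lim_{a\to0,\ b\to\infty}\widehat{K_\Omega^{a,b}}(e)=\int\Omega(\theta)\log\frac1{|\theta\cdot e|}\,d\theta\ge\log\frac1\epsilon-C.
\]
On the other hand, $\|\Omega\|_{L(\log L)^\gamma}\lesssim(\log(1/\epsilon))^\gamma$. It remains to let $\epsilon\to0$.
\end{proof}

\subsection{Sharpness of the smoothness $s$}

\begin{proposition}
Let $2\le r<\infty$ and $s\ge0$. If $\|T_\sigma\|_{\bp}\lesssim\|\sigma\|_{r,s}$ for all $\sigma\in C_c^\infty(\R^d\setminus\{0\})$, then $s\ge\max\{d/r,\,n\kappa(\bp)\}$.
\end{proposition}

\begin{proof}
Take $\eta\in C_c^\infty((-1/2,1/2)^d)$ with $\eta=1$ on $[-1/4,1/4]^d$. For a large integer $R$, a set $W\subset\Z^d\cap[R,2R)^d$, and coefficients $|a_\nu|\le1$, put
\[
\sigma(\xi)=\sum_{\nu\in W}a_\nu\eta(R\xi-\nu).
\]
Then $\|\sigma\|_{r,s}\lesssim R^{s-d/r}|W|^{1/r}$. We test $T_\sigma$ on $f_j(x)=(g_j\varphi)(x/R)$, $0\le j\le m$, where the $g_j$ are trigonometric polynomials. The assumed inequality gives
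\[
\Big|\sum_{\nu\in W}a_\nu\,\widehat g_0(-\nu_1-\dots-\nu_m)\prod_{j=1}^m\widehat g_j(\nu_j)\Big|
\lesssim R^{s-d/r}|W|^{1/r}\prod_{j=0}^m\|g_j\|_{L^{p_j}(\T^n)}.
\]
If $W$ is a single point and the $g_j$ are suitable characters, we obtain $s\ge d/r$.

Next let $W=\Z^d\cap[R,2R)^d$. Let the coefficients of $g_j$ be $\pm1$ on $\Z^n\cap[-2mR,2mR]^n$ and zero elsewhere. If $p_j\ge2$, Khintchine's inequality provides signs with $\|g_j\|_{L^{p_j}}\lesssim R^{n/2}$. If $p_j<2$, we take all signs positive, so that $\|g_j\|_{L^{p_j}}\lesssim R^{n(1-1/p_j)}$. Choosing $a_\nu$ to make every term equal to $1$, and letting $R\to\infty$, we obtain
\[
s\ge mn-n\sum_{j=0}^m\min\Big\{\frac12,1-\frac1{p_j}\Big\}=n\kappa(\bp).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} A. Bhojak and S. Shrivastava, \emph{An alternate approach to bilinear rough singular integrals}, arXiv:2508.19181.

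\bibitem{Bk} A. Boulkhemair, \emph{$L^2$ estimates for pseudodifferential operators}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 22 (1995).

\bibitem{Bo} J. Bourgain, \emph{Vector-valued singular integrals and the $H^1$-BMO duality}, in: Probability theory and harmonic analysis, Dekker, 1986.

\bibitem{CZ} A. P. Calder\'on and A. Zygmund, \emph{On singular integrals}, Amer. J. Math. 78 (1956).

\bibitem{CLW} J. Cao, W. Li, and L. Wu, \emph{Weak type $(1,1)$ estimates for noncommutative rough singular integrals}, arXiv:2610.15633.

\bibitem{CKV} M. Caspers, A. Krishnaswamy-Usha, and G. Vos, \emph{Multilinear transference of Fourier and Schur multipliers acting on non-commutative $L_p$-spaces}, arXiv:2206.00549.

\bibitem{Cen} X. Cen, \emph{Sharp logarithmic bounds and endpoint estimates for multilinear rough singular integral operators}, arXiv:2612.01785.

\bibitem{CM} R. R. Coifman and Y. Meyer, \emph{On commutators of singular integrals and bilinear singular integrals}, Trans. Amer. Math. Soc. 212 (1975).

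\bibitem{DX} B. Dan and Q. Xue, \emph{Endpoint criteria for one-dimensional bilinear rough singular integrals}, arXiv:2607.17207.

\bibitem{DLMV} F. Di Plinio, K. Li, H. Martikainen, and E. Vuorinen, \emph{Multilinear singular integrals on non-commutative $L^p$ spaces}, Math. Ann. 378 (2020).

\bibitem{DPS} G. Dosidis, B. J. Park, and L. Slav\'ikov\'a, \emph{Boundedness criteria for bilinear Fourier multipliers via shifted square function estimates}, preprint, 2024.

\bibitem{DS} G. Dosidis and L. Slav\'ikov\'a, \emph{Multilinear singular integrals with homogeneous kernels near $L^1$}, Math. Ann. 389 (2024).

\bibitem{DR} J. Duoandikoetxea and J. L. Rubio de Francia, \emph{Maximal and singular integral operators via Fourier transform estimates}, Invent. Math. 84 (1986).

\bibitem{Fi} T. Figiel, \emph{On equivalence of some bases to the Haar system in spaces of vector-valued functions}, Bull. Polish Acad. Sci. Math. 36 (1988).

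\bibitem{GHH} L. Grafakos, D. He, and P. Honz\'ik, \emph{Rough bilinear singular integrals}, Adv. Math. 326 (2018).

\bibitem{GHH2} L. Grafakos, D. He, and P. Honz\'ik, \emph{The H\"ormander multiplier theorem, II: The bilinear local $L^2$ case}, Math. Z. 289 (2018).

\bibitem{GHHP1} L. Grafakos, D. He, P. Honz\'ik, and B. J. Park, \emph{Initial $L^2\times\dots\times L^2$ bounds for multilinear operators}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem{GHHP2} L. Grafakos, D. He, P. Honz\'ik, and B. J. Park, \emph{Multilinear rough singular integral operators}, J. Lond. Math. Soc. 109 (2024).

\bibitem{GHS} L. Grafakos, D. He, and L. Slav\'ikov\'a, \emph{$L^2\times L^2\to L^1$ boundedness criteria}, Math. Ann. 376 (2020).

\bibitem{GN} L. Grafakos and H. V. Nguyen, \emph{The H\"ormander multiplier theorem, III: The complete bilinear case via interpolation}, arXiv:1607.02617.

\bibitem{HWWX} G. Hong, L. Wang, X. Wang, and B. Xu, \emph{A noncommutative weak $L_1$-estimate for rough singular integrals}, arXiv:2610.25339.

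\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar, and L. Weis, \emph{Analysis in Banach spaces, Vol. I}, Springer, 2016.

\bibitem{Ka} T. Kato, \emph{Bilinear pseudo-differential operators with exotic class symbols of limited smoothness}, arXiv preprint, 2020.

\bibitem{KMT} T. Kato, A. Miyachi, and N. Tomita, \emph{Boundedness of multilinear pseudo-differential operators of $S_{0,0}$-type in $L^2$-based amalgam spaces}, J. Math. Soc. Japan 73 (2021).

\bibitem{Lai} X. Lai, \emph{Weak type $(1,1)$ boundedness of noncommutative singular integral operators with rough kernels}, arXiv:2609.38671.

\bibitem{Mc} T. R. McConnell, \emph{Decoupling and stochastic integration in UMD Banach spaces}, Probab. Math. Statist. 10 (1989).

\bibitem{PX} G. Pisier and Q. Xu, \emph{Non-commutative $L^p$-spaces}, in: Handbook of the geometry of Banach spaces, Vol. 2, North-Holland, 2003.

\bibitem{To} N. Tomita, \emph{A H\"ormander type multiplier theorem for multilinear operators}, J. Funct. Anal. 259 (2010).

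\bibitem{Var} \emph{Variational inequalities for rough bilinear singular integrals}, arXiv:2612.34240.

\end{thebibliography}

\end{document}
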